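# Permutations with cycle lengths in a set of positive or zero density

Claude

*Autonomous unpublished manuscript*

## Introduction

### Actuality

Let $A$ be a set of positive integers. A permutation is called an $A$-permutation if all its cycle lengths belong to $A$. The proportion $p_n$ of such permutations in $S_n$ is the normalizing constant in every limit theorem about them. The problem of finding its asymptotics goes back at least to Bender's survey [4].

For sets of positive density the answer is known under additional assumptions on the structure of $A$; see the books [10, 18]. For sets of density zero, Kolchin [10] pointed out in 1999 that results were lacking (see also [14]). As far as we know, only special sets of density zero have been treated since.

### Aims and problems

We look for one asymptotic formula for $p_n$ that covers both positive and slowly vanishing densities, and for a necessary and sufficient condition for it to hold. We also determine how thin $A$ may be before obstructions other than congruences appear. Finally, we find the limit laws of the number of cycles and of the order of a random $A$-permutation.

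### Methods

We represent the cycle counts by conditioned Poisson variables, as in [1]. The remainder is estimated by combining the recurrence for $p_n$ with Parseval's identity. This is the power series form of Halász's method, used by Manstavičius [12], Zacharovas [20, Chapter 3], and Granville, Harper and Soundararajan [8].

When the density tends to zero, this estimate alone can exceed the main term. We therefore count, by the large sieve, the points of the circle where the generating function is large. Their contribution is then bounded relative to the main term.

### Novelty

To our knowledge the theorems below are new in the stated generality. For positive density they remove the additional hypotheses of Yakymiv. For density zero they give an exact criterion, valid for all sets that have a density $(\log x)^{-\kappa}$, $\kappa<1$, in short intervals.

### Results

We allow arbitrary weights $0\le d_j\le 1$; for $A$-permutations $d_j$ is the indicator of $A$. Let $c_j(\tau)$ be the number of cycles of length $j$ in $\tau\in S_n$, and put
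$$
p_n=\frac1{n!}\sum_{\tau\in S_n}\prod_j d_j^{\,c_j(\tau)},\qquad A(x)=\sum_{j\le x}d_j,\qquad H(x)=\sum_{j\le x}\frac{d_j}{j}.
$$
Then $p(z)=\sum_n p_nz^n=\exp\sum_j d_jz^j/j$. If $p_n>0$, let $\nu_n$ be the probability measure on $S_n$ proportional to $\prod_j d_j^{\,c_j(\tau)}$. We write $\gamma$ for Euler's constant, $\|x\|$ for the distance from $x$ to the nearest integer, and $e(x)=e^{2\pi ix}$.

The closest earlier result is due to Yakymiv.

**Theorem A** ([17, 18, 19]). *Let $A$ have density $\theta>0$. Suppose that, for each $C>1$,*
$$
n^{-1}\,|\{k\le n:\ k\in A,\ m-k\in A\}|\to\theta^2
$$
*uniformly in $n\le m\le Cn$. Then $p_n\sim e^{H(n)-\gamma\theta}/(n\Gamma(\theta))$, and the logarithm of the order of a random $A$-permutation is asymptotically normal.*

Barbour and Nietlispach [2] obtained a local limit theorem for weights whose averages over blocks converge uniformly to $\theta>0$, under a further condition on the pairs $d_j,d_{j+r}$. The mean value theorems for general weights in [12] and [20, Chapter 1] require $\inf d_j>0$.

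We call a function $\delta:[1,\infty)\to(0,1]$ *admissible* if it is nonincreasing and, for some $0<\kappa<1$, the function $\delta(x)(\log x)^\kappa$ is nondecreasing for large $x$. Put
$$
\ell(x)=\log\frac2{\delta(x)},\qquad \lambda(x)=\frac{\ell(x)}{\delta(x)}.
$$
We say that the weights have *local density* $\delta$ if $\delta$ is admissible and, for every fixed $C>0$,
$$
A(x+y)-A(x)\sim\delta(x)\,y\quad\text{as }x\to\infty,\ \text{ uniformly for }\ xe^{-C\lambda(x)}\le y\le x. \tag{1}
$$
For a constant $\delta=\theta$ this says only that $A(x)\sim\theta x$. In general it suffices to know (1) for $x^{1-\varepsilon}\le y\le x$ with some $\varepsilon>0$. Define
$$
Q(n)=\frac{e^{H(n)-\gamma\delta(n)}}{n\,\Gamma(\delta(n))}.
$$

**Theorem 1.** *Suppose that the weights have local density $\delta$. Then the following are equivalent.*

1. *For every real $\alpha\notin\mathbb Z$,*
$$
\sum_{j\ge1}\frac{d_j\|j\alpha\|^2}{j}=\infty. \tag{2}
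$$
2. *$p_n\sim Q(n)$.*
3. *$p_n>0$ for large $n$, and $p_{n+1}/p_n\to1$.*

Condition (2) is a logarithmically weighted form of the condition that Cassels [5] used for sums of distinct terms of a sequence. In Section 2.2 we show that some hypothesis on short intervals is needed when $\delta\to0$, and that no exponent $\kappa>1$ can be allowed.

Taking $\alpha=1/q$ in (2) gives the congruence condition
$$
\sum_{q\nmid j}\frac{d_j}{j}=\infty\quad\text{for every prime }q. \tag{3}
$$
For densities $(\log x)^{-\kappa}$, the next theorem shows that (3) suffices exactly when $\kappa\le1/3$.

**Theorem 2.**

1. *If the weights have local density $\delta(x)\gg(\log x)^{-1/3}$, then (2) is equivalent to (3).*
2. *Let $\delta$ be admissible and $\int_1^\infty\delta(x)^3\,dx/x<\infty$. Then there is a set $A$ of local density $\delta$, equidistributed in the residue classes to every modulus, such that $p_{n+q}\sim p_n$ fails for every fixed $q\ge1$.*

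For positive density we obtain a formula with no further assumption.

**Theorem 3.** *Let $A(x)\sim\theta x$ with $\theta>0$. There is a largest integer $q$ such that $\sum_{q\nmid j}d_j/j<\infty$, and*
$$
p_n=\bigl(\rho(n)+o(1)\bigr)\frac{e^{H(n)-\gamma\theta}}{n\,\Gamma(\theta)},\qquad
\rho(n)=\sum_{r=0}^{q-1}e\Bigl(-\frac{rn}q\Bigr)\exp\sum_{j\ge1}d_j\frac{e(jr/q)-1}{j}.
$$
*If $\gcd\{j:d_j>0\}=1$, then $\rho(n)>0$ for all $n$.*

Here is an application of Theorem 1 to a set of density zero.

**Corollary 1.** *Let $A$ be the set of sums of two squares, and let $K_0$ be the Landau–Ramanujan constant. Then, for some constant $c>0$,*
$$
p_n\sim \frac{c\,\exp\bigl(2K_0\sqrt{\log n}\bigr)}{n\sqrt{\log n}}.
$$

Let $M_n(f)$ denote the mean of the multiplicative function $\prod_j f(j)^{c_j(\tau)}$ with respect to $\nu_n$. We allow $f$ to depend on $n$, and assume that for some constant $B$
$$
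|f(j)|\le1,\qquad \max_{j\le n}|f(j)-1|\to0,\qquad \sum_{j\le n}d_j\frac{1-\Re f(j)}j\le B. \tag{4}
$$

**Theorem 4.** *Suppose that the weights have a local density and satisfy (2). Then, under (4),*
$$
M_n(f)=\exp\Bigl\{\sum_{j\le n}d_j\frac{f(j)-1}{j}\Bigr\}+o(1).
$$

From this we derive the laws of Goncharov [7] and of Erdős and Turán [6]. Let $\omega(\tau)$ be the number of cycles of $\tau$, and $\operatorname{ord}\tau$ its order.

**Theorem 5.** *Suppose that the weights have a local density and satisfy (2). Then, with respect to $\nu_n$, each of the variables*
$$
\frac{\omega(\tau)-H(n)}{\sqrt{H(n)}},\qquad
\frac{\log\operatorname{ord}\tau-\sum_{j\le n}d_j(\log j)/j}{\bigl(\sum_{j\le n}d_j(\log j)^2/j\bigr)^{1/2}}
$$
*converges in distribution to the standard normal law.*

## Chapter 1. Multiplicative functions on $A$-permutations

In this chapter the weights have local density $\delta$. Implied constants may depend on the weights, on $\delta$ and on $B$.

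### 1.1 Trigonometric sums

Admissibility gives $\delta(x)\gg(\log x)^{-\kappa}$, and hence $\lambda(x)=o(\log x)$. For large $u\le v$ it also gives
$$
1\le\frac{\delta(u)}{\delta(v)}\le\frac{\log v}{\log u}. \tag{5}
$$
The functions $\ell$ and $\lambda$ are nondecreasing, and $\log2\le\ell\le\lambda$. By (5), each of $\delta,\ell,\lambda$ changes by a factor $1+o(1)$ when $x$ is replaced by $x^{1+o(1)}$. Each changes by a bounded factor when $x$ is replaced by a fixed positive power of $x$.

Since $e^{-C\lambda}\le2^{-C}$, relation (1) applies to $y=\varepsilon x$ for every fixed $0<\varepsilon\le 1$. Summing over such intervals, we get
$$
A(x)\sim x\delta(x),\qquad H(v)-H(u)\sim\int_u^v\delta(x)\frac{dx}x\quad(u\to\infty,\ v\ge2u). \tag{6}
$$
In particular $H(x)\to\infty$, and for large $u$ and $v\ge 2u$,
$$
H(v)-H(u)\ge\tfrac12\delta(v)\log(v/u). \tag{7}
$$

Put
$$
D_x(\alpha)=\sum_{j\le x}d_j\frac{1-\cos2\pi j\alpha}{j}.
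$$
Since $1-\cos2\pi t\asymp\|t\|^2$, condition (2) means that $D_\infty(\alpha)=\infty$ for all $\alpha\notin\mathbb Z$. The inequality $|\sin(s-t)|\le|\sin s|+|\sin t|$ gives
$$
D_x(\alpha-\beta)\le2D_x(\alpha)+2D_x(\beta). \tag{8}
$$

**Lemma 1.** *Let $C$ be fixed and let $s$ be sufficiently large. If $\|\alpha\|=1/s$ and $2s\le x\le se^{C\lambda(s)}$, then*
$$
D_x(\alpha)\ge\tfrac1{10}\,\delta(s)\log(x/s).
$$

*Proof.* For $1\le k\le x/s-1$ consider the interval $I_k=(s(k+\frac14),s(k+\frac34)]$. On it $\cos2\pi j\alpha\le0$.

Its left endpoint $u$ lies in $[s,x]$, so $\delta(u)\sim\delta(s)$. Its length $s/2$ lies between $ue^{-(C+1)\lambda(u)}$ and $u$. By (1), $\sum_{j\in I_k}d_j\ge s\delta(s)/3$. Therefore
$$
D_x(\alpha)\ge\frac{\delta(s)}3\sum_{2\le i\le x/s}\frac1i\ge\frac{\delta(s)}9\log\frac xs.\qquad\blacksquare
$$

We call a subset of $\mathbb R/\mathbb Z$ *$\eta$-separated* if $\|\alpha-\beta\|\ge\eta$ for any two distinct points $\alpha,\beta$ of it. We use the large sieve in its dual form [13]: if $\Omega$ is $(1/s)$-separated and $I$ consists of $x$ consecutive integers, then
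$$
\sum_{j\in I}\Bigl|\sum_{\beta\in\Omega}e(j\beta)\Bigr|^2\le(x+s)|\Omega|. \tag{9}
$$

**Lemma 2.** *Let $s$ be a sufficiently large power of $2$, and let $\delta(s)\log s\ge32K$. If $\Omega$ is $(1/s)$-separated and $D_{s^2}(\beta)\le K$ for all $\beta\in\Omega$, then $|\Omega|\le24/\delta(s)$.*

*Proof.* Let $N=|\Omega|\ge1$. By (8),
$$
4KN^2\ge\sum_{\alpha,\beta\in\Omega}D_{s^2}(\alpha-\beta)
=\sum_{j\le s^2}\frac{d_j}j\Bigl(N^2-\Bigl|\sum_{\beta\in\Omega}e(j\beta)\Bigr|^2\Bigr).
$$
All terms on the right are nonnegative, so we may keep only those with $j>s$.

By (5) and (7), $H(s^2)-H(s)\ge\frac14\delta(s)\log s$. By (9), each of the $\log_2s$ dyadic blocks in $(s,s^2]$ contributes at most $2N$ to $\sum_j j^{-1}|\sum_\beta e(j\beta)|^2$. Hence
$$
4KN^2\ge\tfrac14N^2\delta(s)\log s-3N\log s.
$$
As $4K\le\frac18\delta(s)\log s$, it follows that $N\delta(s)\le24$. $\blacksquare$

**Lemma 3.** *Assume (2). Let $L$ be fixed and $b\to\infty$. Let $\Omega$ be a $b^{-1/2}$-separated set containing $0$, with $D_b(\beta)\le L\ell(b)$ for all $\beta\in\Omega$. Then for large $b$, uniformly in $\Omega$,*
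$$
|\Omega|\le\frac{24}{\delta(b)},\qquad \sum_{\beta\in\Omega\setminus\{0\}}e^{-D_b(\beta)/2}=o(1).
$$

*Proof.* Define
$$
g(s)=\min\Bigl\{\tfrac18\delta(s)\log s,\ \inf_{t\ge s}D_{t^2}(1/t)\Bigr\}.
$$
For any fixed $C\ge1$ and large $t$, Lemma 1 with $x=te^{C\lambda(t)}\le t^2$ gives $D_{t^2}(1/t)\ge C\ell(t)/10$. Together with $\lambda(s)=o(\log s)$, this shows that $g(s)/\ell(s)\to\infty$. Fix a large power of two $s_1$ such that $g(s)\ge16\ell(s)$ for all $s\ge s_1$.

Let $N(K)$ be the number of $\beta\in\Omega$ with $D_b(\beta)\le K$. Take $K\le L\ell(b)$, and let $s$ be the least power of two such that $s\ge s_1$ and $g(s)>4K$. For large $b$ we have $s^2\le b$, because the largest power of two not exceeding $\sqrt b$ satisfies both conditions.

Let $\alpha\ne\beta$ be counted in $N(K)$, and write $\|\alpha-\beta\|=1/t$. Then $t^2\le b$. If $t\ge s$, we would have $D_b(\alpha-\beta)\ge g(s)>4K$, contrary to (8). So these points are $(1/s)$-separated, and Lemma 2 gives
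$$
N(K)\le24/\delta(s)\le24/\delta(b).
$$
With $K=L\ell(b)$ this is the first assertion.

If $s=s_1$, then $N(K)\ll1$. Otherwise $16\ell(s/2)\le g(s/2)\le4K$, so that $1/\delta(s)\ll e^{K/4}$. Since $N(K)$ is constant for $K\ge L\ell(b)$, we obtain
$$
N(K)\ll e^{K/4}\quad\text{for all }K\ge0.
$$
Splitting the values of $D_b$ into unit intervals, we see that the sum in the lemma is $O(e^{-m_b/4})$, where
$$
m_b=\min\{D_b(\beta):\ \|\beta\|\ge b^{-1/2}\}.
$$

It remains to show that $m_b\to\infty$. Fix a large $s$. If $b^{-1/2}\le\|\beta\|\le1/s$, then $D_b(\beta)\ge g(s)$. On the compact set $\|\beta\|\ge1/s$ the continuous functions $D_b$ increase to infinity pointwise by (2), and therefore uniformly. Thus $\liminf m_b\ge g(s)$. Now let $s\to\infty$. $\blacksquare$

### 1.2 Mean value theorems

Let $Z_j$ be independent Poisson variables with means $d_j/j$. Put
$$
T=\sum_{j\le n}jZ_j,\qquad T_y=\sum_{y<j\le n}jZ_j,\qquad F=\prod_{j\le n}f(j)^{Z_j}.
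$$
Cauchy's formula for the sizes of the conjugacy classes of $S_n$ gives
$$
p_n=e^{H(n)}\,\mathbf P(T=n),\qquad M_n(f)=\mathbf E[F\mid T=n]. \tag{10}
$$

**Lemma 4.**

1. *If $\xi=\sum_{j\in J}jZ_j$ and $\sum_{j\in J}d_j/j<\infty$, then $\mathbf P(\xi=m)\le1/m$ for $m\ge1$.*
2. *$\mathbf P(T_y\le n<T)\le4y/n$.*
3. *$\mathbf P(T\le n)=e^{-\gamma\delta(n)}/\Gamma(1+\delta(n))+o(1)$.*

*Proof.* 1) Differentiation of the generating function gives $m\mathbf P(\xi=m)=\sum_{j\in J}d_j\mathbf P(\xi=m-j)\le1$.

2) The variable $S=T-T_y$ is independent of $T_y$, and $\mathbf ES\le y$. By part 1, the probability is at most
$$
\mathbf P(S>n/2)+\frac2n\sum_{i\ge0}\mathbf P(S>i)\le\frac{4y}n.
$$

3) If $\delta(n)\to0$, then $\mathbf ET=A(n)=o(n)$ and both sides tend to $1$. If $\delta(n)\to\theta>0$, then $A(x)\sim\theta x$, and so for $s\geq 0$
$$
\mathbf Ee^{-sT/n}\to\exp\Bigl\{-\theta\int_0^1(1-e^{-sx})\frac{dx}x\Bigr\}.
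$$
This is the Laplace transform of the Dickman distribution with parameter $\theta$. That distribution has a density, equal to $e^{-\gamma\theta}x^{\theta-1}/\Gamma(\theta)$ on $(0,1]$; see [1, Chapter 4]. Integrating over $(0,1]$ gives the claim. $\blacksquare$

The main step is the following Tauberian statement.

**Proposition 1.** *Under (2) and (4),*
$$
n\,\mathbf E[F;\,T=n]=\delta(n)\bigl(\mathbf E[F;\,T\le n]+o(1)\bigr).
$$

*Proof.* Fix $C\ge8$ and let $n$ be large in terms of $C$. In this proof the constants in $O$ and $\ll$ do not depend on $C$, while the terms $o(\cdot)$ may. Write $\delta=\delta(n)$ and
$$
K=C\ell(n),\qquad b=\sqrt n,\qquad M=ne^{-50C\lambda(n)},\qquad h=\lfloor Me^{-K}\rfloor.
$$
Then $e^{K}=n^{o(1)}$, $h\ge ne^{-52C\lambda(n)}=n^{1-o(1)}$, and $h\le 2^{-C}n$.

For $x\le n$ let
$$
\varphi_x(\alpha)=\exp\sum_{j\le x}d_j\frac{f(j)e(j\alpha)-1}j.
$$
If $|w|\le1$, then $|1-w|^2\le2(1-\Re w)$. Combining this with $|1-e(j\alpha)|\le|1-f(j)e(j\alpha)|+|1-f(j)|$, we find
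$$
1-\cos2\pi j\alpha\le2\bigl(1-\Re (f(j)e(j\alpha))\bigr)+2\bigl(1-\Re f(j)\bigr).
$$
Hence, by (4),
$$
|\varphi_x(\alpha)|\le e^{B-D_x(\alpha)/2}. \tag{11}
$$

*Step 1: the points where $\varphi_n$ may be large.* Let $\mathcal L=\{\alpha:D_n(\alpha)\le K\}$. We claim that the distance between two points $\alpha,\beta\in\mathcal L$ is either at most $1/M$ or at least $n^{-1/4}$.

Suppose instead that $\|\alpha-\beta\|=1/s$ with $n^{1/4}<s<M$. Then $\lambda(n)\ll\lambda(s)$, so Lemma 1 applies with $x=se^{50C\lambda(n)}\le n$. It gives
$$
D_n(\alpha-\beta)\ge5C\delta(s)\lambda(n)\ge5K,
$$
which contradicts (8).

Let $\Omega$ be a maximal $n^{-1/4}$-separated subset of $\mathcal L$ containing $0$. By the claim, every point of $\mathcal L$ lies within $1/M$ of a point of $\Omega$. Since $K\le2C\ell(b)$, Lemma 3 and (11) yield
$$
N:=|\Omega|\le\frac{24}\delta,\qquad \sum_{\beta\in\Omega\setminus\{0\}}|\varphi_b(\beta)|=o(1). \tag{12}
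$$

*Step 2: smoothing.* Let $u_v=1/h$ for $1\le v\le h$, and $u_v=0$ for all other integers $v$. Put
$$
k_v=u_v\sum_{\beta\in\Omega}e(-v\beta),\qquad t_m=\mathbf E[F;\,T=m],\qquad w=t-t*k,
$$
where $*$ denotes convolution. For a sequence $a$ write $\hat a(\alpha)=\sum_m a_me(m\alpha)$. Then
$$
\hat t=\varphi_n,\qquad \hat k(\alpha)=\sum_{\beta\in\Omega}\hat u(\alpha-\beta),\qquad \sum_v|k_v|\le N.
$$

Let $\alpha\in\mathcal L$. The nearest $\beta\in\Omega$ contributes $1+O(h/M)$ to $\hat k(\alpha)$. Every other $\beta$ contributes $O(n^{1/4}/h)$, because $|\hat u(x)|\le1/(2h\|x\|)$. Thus $1-\hat k(\alpha)\ll e^{-K}$ on $\mathcal L$. Outside $\mathcal L$ we use (11). Since $\hat w=\varphi_n(1-\hat k)$, we obtain
$$
\eta:=\sup_\alpha|\hat w(\alpha)|\ll Ne^{-K/2}.
$$

The recurrence $mt_m=\sum_{j\le n}d_jf(j)t_{m-j}$ implies
$$
mw_m=\sum_{j\le n}d_jf(j)w_{m-j}-\sum_v vk_vt_{m-v}=:X_m-Y_m.
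$$
As $w_m=0$ for $m<0$, only $j\le2x$ occur in $X_m$ when $m\le2x$. Parseval's identity therefore gives $\sum_{m\le2x}|X_m|^2\le2x\eta^2$. By Cauchy's inequality,
$$
\sum_{x<m\le2x}\frac{|X_m|}m\le2\eta\qquad(x\ge1).
$$
The range $M<m\le n$ is covered by $O(K/\delta)$ such blocks. Also
$$
\sum_{m>M}\frac{|Y_m|}m\le\frac{Nh}M\le Ne^{-K}.
$$
For the remaining $m$ we use (7):
$$
\sum_{m\le M}|w_m|\le(1+N)\mathbf P(T\le M)\le2Ne^{-(H(n)-H(M))}\le2Ne^{-25K}.
$$
Now $e^{-K/2}=(\delta/2)^{C/2}$, $C\ge8$ and $\delta\ell(n)\le1$. Hence
$$
\sum_{m\le n}|w_m|\ll\delta^{-2}Ke^{-K/2}\ll\delta\,C2^{-C/2}.
$$
Inserting this into the recurrence at $m=n$, we arrive at
$$
nt_n=\mathbf E\Bigl[F\sum_{j\le n}d_jf(j)\,k_{n-j-T}\Bigr]+O(\delta\,C2^{-C/2}). \tag{13}
$$

*Step 3: the main term.* Write $T=S+R$ with $R=T_b$. Write $F=F_SF_R$, where $F_S$ is the product over $j\le b$.

In $k_{n-j-T}$ we replace the factor $u_{n-j-T}$ by $u_{n-j-R}$. This changes the expectation in (13) by at most $2N\mathbf ES/h\le2Nb/h=o(\delta)$. By independence, the expectation then becomes
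$$
\sum_{\beta\in\Omega}\varphi_b(\beta)\,\mathbf E\Bigl[F_R\sum_{j\le n}d_jf(j)\,u_{n-j-R}\,e\bigl(-(n-j-R)\beta\bigr)\Bigr]. \tag{14}
$$

For integers $y\le n$ put
$$
W(y)=\sum_{j\ge1}d_ju_{y-j}=\frac{A(y-1)-A(y-h-1)}h.
$$
By (1), $W(y)=(1+o(1))\delta$ uniformly for $3h\le y\le n$. By (6), $W(y)\le A(3h)/h\ll\delta$ for $y<3h$. For $y\le0$ we have $W(y)=0$.

Thus $W\ll\delta$ throughout, and each expectation in (14) is $O(\delta)$. By (12), the terms with $\beta\ne0$ contribute $o(\delta)$ in total.

In the term $\beta=0$ we may replace $f(j)$ by $1$ at a cost of $o(\delta)$, by (4). As $\varphi_b(0)=\mathbf EF_S$, this leaves $\mathbf E[F\,W(n-R)]$. Lemma 4 gives
$$
\mathbf P(n-3h<R\le n)\ll2^{-C},\qquad \mathbf P(R\le n<T)=o(1).
$$
Consequently
$$
nt_n=\delta\bigl(\mathbf E[F;\,T\le n]+O(C2^{-C/2})+o(1)\bigr).
$$
Let $n\to\infty$ and then $C\to\infty$. $\blacksquare$

**Lemma 5.** *If $p_{n+q}-p_n=o(p_n)$ for some $q\ge1$, then $D_\infty(\alpha)=\infty$ whenever $q\alpha\notin\mathbb Z$.*

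*Proof.* Let $z=re(\alpha)$ and $r\uparrow1$. Since $p(r)\to\infty$,
$$
|(1-z^q)p(z)|\le O(1)+\sum_n|p_{n+q}-p_n|r^n=o(p(r)).
$$
On the other hand $|p(z)|\ge e^{-D_\infty(\alpha)}p(r)$, and $1-z^q$ tends to a nonzero limit. $\blacksquare$

*Proof of Theorem 1.* Assume (2). Proposition 1 with $f=1$, together with (10) and Lemma 4, gives
$$
np_n\sim e^{H(n)}\,\delta(n)\,\frac{e^{-\gamma\delta(n)}}{\Gamma(1+\delta(n))}=nQ(n).
$$
So the first statement implies the second. The second implies the third because $Q(n+1)\sim Q(n)$. The third implies the first by Lemma 5. $\blacksquare$

*Proof of Theorem 4.* By Lemma 4, $\mathbf P(T\le n)\gg1$. Hence (10) and Proposition 1 give $M_n(f)=\mathbf E[F\mid T\le n]+o(1)$.

Fix $0<\varepsilon<1$, and let $F'$ be the part of the product $F$ with $j\le\varepsilon n$. By (4),
$$
\mathbf E|F-F'|\le\sum_{\varepsilon n<j\le n}\frac{|f(j)-1|}j=o(1).
$$
The event $\{T_{\varepsilon n}\le n\}$ is independent of $F'$. By Lemma 4, it differs from $\{T\le n\}$ by an event of probability at most $4\varepsilon$. Therefore $M_n(f)=\mathbf EF+O(\varepsilon)+o(1)$. Here $\varepsilon$ is arbitrary, and $\mathbf EF$ is the exponential in the theorem. $\blacksquare$

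## Chapter 2. Congruence conditions

### 2.1 Proofs

*Proof of Theorem 2.* 1) We have already noted that (2) implies (3). Assume (3).

Let $\alpha=r/m$ in lowest terms with $m>1$, and let $q$ be a prime factor of $m$. Then $\|j\alpha\|\ge1/m$ whenever $q\nmid j$, so the series in (2) diverges.

Now let $\alpha$ be irrational, and let $m$ be a large denominator of one of its convergents. The best approximation property gives $\|k\alpha\|\ge1/(2m)$ for $0<k<m$. So among any $m$ consecutive integers $j$, at most $4m\eta+1$ satisfy $\|j\alpha\|\le\eta$.

Take a power of two $x$ with $m\le x\le e^m$, and put $\eta=\delta(x)/64$. Since $\delta(x)\gg m^{-1/3}$, the number of $j\in(x,2x]$ with $\|j\alpha\|\le\eta$ is at most
$$
\frac{2x}m(4m\eta+1)\le\frac{x\delta(x)}4.
$$
But $A(2x)-A(x)\ge x\delta(x)/2$ and $d_j\le1$. Hence
$$
\sum_{x<j\le2x}\frac{d_j\|j\alpha\|^2}j\gg\delta(x)^3\gg\frac1{\log x}.
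$$
Summing over these $x$, we see that the series in (2) is $\gg\log m-\log\log m$. As $m$ can be arbitrarily large, the series diverges.

2) Let
$$
A=\{j:\ \{j\sqrt2\}<\delta(j)\},
$$
where $\{\cdot\}$ is the fractional part. If $\alpha$ is a quadratic irrational, then among any $y\ge2$ consecutive integers $i$, the number for which $i\alpha$ lies modulo $1$ in a given arc of length $l$ is $ly+O_\alpha(\log y)$; see [11, Chapter 2, §3].

Apply this with $\alpha=q\sqrt2$, and use $\delta(j)\sim\delta(x)$ on $(x,2x]$. It follows that each residue class modulo a fixed $q$ contains $(1+o(1))\delta(x)y/q$ elements of $A\cap(x,x+y]$, uniformly for $\sqrt x\le y\le x$. So $A$ has local density $\delta$ and is equidistributed in residue classes.

However,
$$
\sum_{j\in A}\frac{\|j\sqrt2\|^2}j\le\sum_{j\in A}\frac{\delta(j)^2}j\ll\sum_{k\ge0}\delta(2^k)^3<\infty.
$$
By Lemma 5, $p_{n+q}\sim p_n$ is impossible for every $q$. $\blacksquare$

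*Proof of Theorem 3.* If $\sum_{q\nmid j}d_j/j<\infty$, then $\sum_{j\le x,\,q\nmid j}d_j=o(x)$, which forces $q\le1/\theta$. The value $q=1$ is always allowed. So the largest such $q$ exists.

Put
$$
H_0=\sum_{q\nmid j}\frac{d_j}j,\qquad \xi=\sum_{q\nmid j}jZ_j.
$$
The variable $\xi$ is almost surely finite. Fourier inversion modulo $q$ gives $\rho(n)=q\,\mathbf P(\xi\equiv n\bmod q)$. This is positive for every $n$ when the support of the weights has greatest common divisor $1$.

The weights $d_j'=d_{qj}/q$ have density $\theta$. They satisfy (3), by the maximality of $q$. Define $v_i$ by
$$
\sum_iv_iz^i=e^{H_0}\exp\sum_j\frac{d'_j}jz^{qj}.
$$
Then $v_i=0$ for $q\nmid i$. Theorems 1 and 2, applied to the weights $d'_j$, give $v_i\sim qQ(i)$ for $q\mid i$, where $Q$ is formed with $\delta=\theta$. Moreover,
$$
p_n=\sum_{i\le n}\mathbf P(\xi=i)\,v_{n-i}.
$$

Fix $0<\varepsilon<1/2$. For $i\le(1-\varepsilon)n$ we have $v_{n-i}\ll Q(n)/\varepsilon$, and for each fixed $i$ we have $Q(n-i)\sim Q(n)$. By dominated convergence these terms contribute $(\rho(n)+o(1))Q(n)$.

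By Lemma 4 and (7), the other terms contribute at most
$$
\frac2n\sum_{i\le\varepsilon n}v_i\ll\frac{e^{H(\varepsilon n)}}n\ll\varepsilon^{\theta/2}Q(n).
$$
Let $\varepsilon\to0$. $\blacksquare$

### 2.2 Examples

*Proof of Corollary 1.* For sums of two squares it is known that
$$
A(x+y)-A(x)\sim \frac{K_0\,y}{\sqrt{\log x}}
$$
uniformly for $x^{2/3}\le y\le x$; see [9, 15]. So $A$ has local density $\delta(x)=\min\{1,K_0/\sqrt{\log x}\}$.

The set $A$ contains all primes $p\equiv1\pmod 4$, and their reciprocals have divergent sum. For rational $\alpha\notin\mathbb Z$, the numbers $\|p\alpha\|$ are bounded away from zero for large $p$. For irrational $\alpha$, the numbers $p\alpha$ with $p\equiv1\pmod4$ are uniformly distributed modulo $1$, by Vinogradov's theorem [16]. In both cases (2) holds.

Since $\delta(n)\to0$, Theorem 1 gives $p_n\sim\delta(n)e^{H(n)}/n$. Finally, Landau's formula $A(x)=K_0x(\log x)^{-1/2}(1+O(1/\log x))$ and partial summation give $H(n)=2K_0\sqrt{\log n}+\text{const}+o(1)$. $\blacksquare$

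The next two remarks explain the hypotheses of Theorem 1.

**Remark 1.** No exponent $\kappa>1$ can be allowed. Let $A$ be a set with $A(x)\sim x(\log x)^{-\kappa}$, $\kappa>1$. Then $H$ is bounded, so $nQ(n)\to0$. But the $n$-cycles alone give $np_n\ge1$ for $n\in A$.

**Remark 2.** When $\delta\to0$, condition (1) cannot be replaced by $A(x)\sim x\delta(x)$. To see this, let $A$ be a set of local density $\delta\to0$ that satisfies (2). Form $A'$ by deleting from $A$ the intervals
$$
I_k=\bigl(n_k-n_ke^{-1/\delta(n_k)},\ n_k\bigr].
$$
If $n_k$ grows fast enough, the deleted elements have reciprocal sum below $1/100$, and $A'(x)\sim x\delta(x)$. Condition (2) is preserved.

For $n=n_k$, the recurrence $np_n=\sum_{a\in A}p_{n-a}$ and the inequality $p'_m\le p_m$ give
$$
np_n'\le np_n-\sum_{a\in A\cap I_k}p_{n-a}.
$$
Write $\delta=\delta(n)$. The range $ne^{-2/\delta}<n-a<ne^{-1/\delta}$ contains $(1+o(1))/(\delta\log2)$ disjoint blocks $(x,2x]$. By (1), each block corresponds to $(1+o(1))\delta x$ elements $a\in A$. By Theorem 1 and (6), each of these has $p_{n-a}\ge(1+o(1))\delta e^{H(n)-2}/(2x)$.

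Since $np_n\sim\delta e^{H(n)}$ and $e^{-2}/(2\log2)>0.09$, we get $p'_n\le0.91\,p_n$ for large $k$. The formula of Theorem 1 for $A'$ would instead give $p'_n\ge0.98\,p_n$.

## Chapter 3. The Erdős–Turán law

*Proof of Theorem 5.* Let $a_j=a_j(n)$ be real numbers with
$$
\sum_{j\le n}\frac{d_ja_j^2}j=1,\qquad \max_{j\le n}|a_j|\to0.
$$
For fixed real $t$, the function $f(j)=e^{ita_j}$ satisfies (4). By Theorem 4, the characteristic function of $\sum_{j\le n}a_j(c_j(\tau)-d_j/j)$ equals
$$
\exp\Bigl\{\sum_{j\le n}d_j\frac{e^{ita_j}-1-ita_j}j\Bigr\}+o(1)=e^{-t^2/2}+o(1).
$$
The choice $a_j=H(n)^{-1/2}$ proves the assertion on $\omega(\tau)$.

Put $B_n^2=\sum_{j\le n}d_j(\log j)^2/j$. By (7) with $u=\sqrt n$ and $v=n$,
$$
B_n^2\gg\delta(n)\log^3n\gg(\log n)^{3-\kappa}.
$$
So we may also take $a_j=(\log j)/B_n$. This proves the second assertion with $\operatorname{ord}\tau$ replaced by the product $P(\tau)$ of the cycle lengths.

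It remains to compare $P(\tau)$ with $\operatorname{ord}\tau$. We do this as in [3] and [20]. Let $V_m$ be the number of cycles whose length is at most $n/4$ and is divisible by $m$. At most three cycles are longer than $n/4$. Comparing the exponents of each prime in the product and in the least common multiple, we get
$$
0\le\log P(\tau)-\log\operatorname{ord}\tau\le3\log n+\sum_m\Lambda(m)(V_m-1)^+,
$$
where $\Lambda$ is von Mangoldt's function.

With respect to $\nu_n$,
$$
\mathbf Ec_j=\frac{d_j}j\frac{p_{n-j}}{p_n},\qquad
\mathbf E\,c_i(c_j-\mathbf 1_{i=j})=\frac{d_id_j}{ij}\frac{p_{n-i-j}}{p_n}.
$$
By Theorem 1 both ratios are bounded for $i,j\le n/4$. Hence
$$
\mathbf EV_m\ll\frac{\log n}m,\qquad \mathbf EV_m(V_m-1)\ll\frac{\log^2n}{m^2}.
$$
Each of these bounds $\mathbf E(V_m-1)^+$. We use the first for $m\le\log n$ and the second for larger $m$. This gives
$$
\mathbf E\bigl(\log P(\tau)-\log\operatorname{ord}\tau\bigr)\ll\log n\,\log\log n,
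$$
which is $o(B_n)$ because $\kappa<1$. Markov's inequality completes the proof. $\blacksquare$

## Conclusions

For every set of positive density, the number of $A$-permutations is given by Theorem 3.

For sets of local density $(\log x)^{-\kappa}$ with $0<\kappa<1$, the formula $p_n\sim Q(n)$ holds if and only if (2) holds. In that case the laws of Goncharov and of Erdős and Turán remain true. Congruences are the only obstruction when $\kappa\le1/3$, and they are not the only one when $\kappa>1/3$.

For sets of density zero that violate (2), we have shown that the formula fails, but we have not given a substitute for it.
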